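\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Extreme points of cut relaxations on hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{90C27, 05C65, 68W25}

\begin{abstract}
Jain proved that every nonzero extreme point of the cut relaxation of
survivable network design has a coordinate at least $1/2$. We settle the
question, due to Chekuri and Rukkanchanunt, of whether this extends to
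hypergraphs of rank $d$ with $1/d$ in place of $1/2$. No positive constant
works, already for the Steiner tree problem in rank three. We then prove the
sharp extension of Jain's theorem: if all coordinates are smaller than
$1/(k-1)$, then the sum of $|e|-2$ over the support is at least $(k-1)(k-2)$,
and equality occurs for every $k$. It follows that the best guarantee in rank
$d\geq 3$ on $n$ vertices is asymptotic to $1/\sqrt{(d-2)n}$. When every
vertex is a terminal, the best guarantee is exactly $1/(2d-1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many network design problems ask for a cheapest set of edges that crosses
each cut a prescribed number of times. Iterated rounding solves such problems
approximately, by finding a large coordinate in an extreme point of the linear
relaxation, rounding it up, and repeating. In this paper we determine how
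large a coordinate one can count on when the edges are replaced by hyperedges.

Let $H=(V,E)$ be a hypergraph, and let $f\colon 2^V\to\ZZ$ be a
skew-supermodular function. For $S\subseteq V$, let $\delta(S)$ be the set of
hyperedges that meet both $S$ and its complement. The \emph{cut relaxation} is
the polytope
\[
P(H,f)=\{x\in[0,1]^E \colon x(\delta(S))\geq f(S)
\text{ for all } S\subseteq V\}\, .
\]
The basic example is the \emph{Steiner function} $f_T$ of a set
$T\subseteq V$ of terminals, which is $1$ on the sets that separate two
terminals and $0$ on all other sets.

When $H$ is a graph, Jain \cite{Jain} proved that every nonzero extreme point
of $P(H,f)$ has a coordinate at least $1/2$. This is the heart of his
$2$-approximation for survivable network design. Other proofs are given in
\cite{NRS, CR}, and the theorem is extended to element connectivity in
\cite{FJW, CVV}. Survivable network design in hypergraphs was studied by Zhao,
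Nagamochi and Ibaraki \cite{ZNI} using the primal-dual method. Chekuri and
Rukkanchanunt \cite{CR} revisited it from the point of view of iterated
rounding, and raised the following question.

\medskip
\noindent{\bf Question.}
Suppose that every hyperedge has at most $d$ vertices. Does every nonzero
extreme point of $P(H,f)$ have a coordinate at least $1/d$?
\medskip

The answer is negative, and it stays negative if $1/d$ is replaced by any
positive function of $d$.

\medskip
\noindent{\bf Theorem A.}
For every $k\geq 2$ there is a hypergraph $H$, consisting of $(k-1)(k-2)$
triples and some ordinary edges, and a set $T$ of terminals, such that the
constant vector $1/k$ is an extreme point of $P(H,f_T)$.

\smallskip
See Theorem~\ref{thm:examples}.
\medskip

The examples consist of $k$ `lanes' that run along a row of terminals. At each
inner terminal one lane is broken into two hyperedges, and another lane passes
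by without touching the terminal. Every terminal then has degree $k$, and the
tight cuts force the two lanes to carry the same value.

Our main positive result says that the number of triples in Theorem A is
exactly optimal, even if all ranks and all skew-supermodular functions are
allowed. We measure the distance of the support of $x$ from being a graph by
its \emph{excess}
\[
\sigma(x)=\sum_{e\colon x_e>0}(|e|-2)\, .
\]

\medskip
\noindent{\bf Theorem B.}
Let $k\geq 2$ be an integer, and let $x$ be a nonzero extreme point of
$P(H,f)$. If $x_e<1/(k-1)$ for all $e$, then $\sigma(x)\geq (k-1)(k-2)$.

\smallskip
See Theorem~\ref{thm:excess}.
\medskip

The case $k=3$ contains Jain's theorem. As in \cite{Jain}, we begin by
uncrossing the tight sets into a laminar family. For $k=3$ we then adapt the
fractional token argument of Nagarajan, Ravi and Singh \cite{NRS}. For larger
$k$ the main step is to show that the laminar family has at least $k$ members
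of a special kind, each of which accounts for at least $k$ incidences between
vertices and hyperedges (Proposition~\ref{prop:sources}).

Theorem B also determines the best guarantee in terms of the number of
vertices. Let $\mu(n,d)$ be the infimum of $\max_e x_e$ over all nonzero
extreme points $x$ of all polytopes $P(H,f)$, where $H$ has rank at most $d$
and at most $n$ vertices.

\medskip
\noindent{\bf Theorem C.}
For $n\geq 2$ and $d\geq 3$ we have
$\left|1/\mu(n,d)-\sqrt{(d-2)n}\right|\leq d$.

\smallskip
See Theorem~\ref{thm:order}.
\medskip

A guarantee of square root order appears earlier in the work of Cheriyan,
Vempala and Vetta \cite{CVV}, for the different class of setpair relaxations
on graphs.

The examples in Theorem A have many vertices that are not terminals, and one
might hope that the answer to the Question is positive in their absence. In
that case there is indeed a bound that depends only on $d$, but it is not
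$1/d$.

\medskip
\noindent{\bf Theorem D.}
Let $d\geq 3$. If $H$ has rank at most $d$ and $f(\{v\})\geq 1$ for all
$v\in V$, then every extreme point of $P(H,f)$ has a coordinate at least
$1/(2d-1)$. This is best possible for every $d\geq 3$, even for $f=f_V$.

\smallskip
See Theorem~\ref{thm:spanning}. A negative answer to the Question on six
vertices is given in Example~\ref{ex:six}.
\medskip

\noindent{\em Structure of the paper.}
In \S\ref{sec:defs} we fix notation and recall the uncrossing argument.
In \S\ref{sec:lanes} we introduce lane systems, from which all our examples
are built. Theorem A is proved in \S\ref{sec:small}, Theorems B and C in
\S\ref{sec:excess}, and Theorem D in \S\ref{sec:spanning}.

\section{Definitions and background}\label{sec:defs}

\subsection{Hypergraphs and cuts}
A \emph{hypergraph} $H=(V,E)$ consists of a finite nonempty set $V$ and a
finite family $E$ of subsets of $V$, each with at least two elements. Its
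\emph{rank} is the largest size of a hyperedge. A hyperedge \emph{crosses} $S$
if it belongs to $\delta(S)$. We write $\chi_S\in\{0,1\}^E$ for the incidence
vector of $\delta(S)$. For a vector $x$ and a set $F$ of coordinates we write
$x(F)=\sum_{e\in F}x_e$.

We have $\chi_S(e)=[e\cap S\neq\emptyset]+[e\not\subseteq S]-1$, and both
indicators are submodular functions of $S$. Since also
$\chi_S=\chi_{V\setminus S}$, we get the coordinatewise inequalities
\begin{equation}\label{eq:submod}
\chi_A+\chi_B\geq\chi_{A\cap B}+\chi_{A\cup B}\, ,\qquad
\chi_A+\chi_B\geq\chi_{A\setminus B}+\chi_{B\setminus A}\, .
\end{equation}

\begin{Definition}
A function $f\colon 2^V\to\ZZ$ is \emph{skew-supermodular} if, for all
$A,B\subseteq V$, the inequality $f(A)+f(B)\leq f(C)+f(D)$ holds for
$(C,D)=(A\cap B,A\cup B)$ or for $(C,D)=(A\setminus B,B\setminus A)$.
\end{Definition}

The requirement functions of survivable network design, and in particular the
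functions $f_T$, are skew-supermodular (see \cite{Jain}). Given
$x\in P(H,f)$, a set $S$ is called \emph{tight} if $x(\delta(S))=f(S)$.

\subsection{Laminar families}
Two sets \emph{overlap} if they intersect and neither contains the other. A
family is \emph{laminar} if no two of its members overlap. The next lemma is
the uncrossing argument of \cite{Jain}, followed by a normalization.

\begin{Lemma}\label{lem:laminar}
Let $f$ be skew-supermodular, let $E\neq\emptyset$, and let $x$ be an extreme
point of $P(H,f)$ with $0<x_e<1$ for all $e\in E$. Then there is a laminar
family $\cL$ of nonempty proper subsets of $V$ such that
\begin{itemize}
\item[(i)] the vectors $\chi_S$, for $S\in\cL$, form a basis of $\RR^E$;
\item[(ii)] $x(\delta(S))$ is a positive integer for every $S\in\cL$;
\item[(iii)] $\cL$ has a unique maximal member.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $A$ and $B$ be tight, and let $(C,D)$ be a pair given by
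skew-supermodularity. By \eqref{eq:submod},
\[
f(A)+f(B)\leq f(C)+f(D)\leq x(\delta(C))+x(\delta(D))
\leq x(\delta(A))+x(\delta(B))\, .
\]
Equality holds throughout. So $C$ and $D$ are tight and, as $x$ is positive,
$\chi_A+\chi_B=\chi_C+\chi_D$.

Let $\cL_0$ be a maximal laminar family of tight sets, and let $W$ be the span
of their vectors. Suppose that $\chi_A\notin W$ for some tight $A$, and choose
such an $A$ overlapping as few members of $\cL_0$ as possible. By maximality,
$A$ overlaps some $B\in\cL_0$. A member of $\cL_0$ that overlaps one of
$A\cap B$, $A\cup B$, $A\setminus B$, $B\setminus A$ also overlaps $A$, and
$B$ overlaps none of these four sets. Hence $\chi_C,\chi_D\in W$, and so
$\chi_A\in W$, a contradiction. Thus $W$ contains the vectors of all tight
sets. Because $x$ is extreme and $0<x_e<1$, we have $W=\RR^E$. A subfamily of
$\cL_0$ therefore satisfies (i), and it satisfies (ii) because $f$ is integral
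and $x$ is positive.

Finally, let $R$ be a minimal member of this subfamily, and replace every
member containing $R$ by its complement. This changes none of the cuts. The
new family is laminar, and its unique maximal member is $V\setminus R$.
\end{proof}

\section{Lane systems}\label{sec:lanes}

\begin{Definition}
A \emph{lane system} of width $k$ consists of a set $J$ of $k$ \emph{lanes}
and a sequence of pairs $(B_i,O_i)$, $1\leq i\leq N$, of disjoint subsets of
$J$ with $|B_i|=|O_i|\geq 1$. We say that \emph{column} $i$ \emph{breaks} the
lanes in $B_i$, \emph{omits} the lanes in $O_i$, and \emph{loads} all other
lanes.
\end{Definition}

A lane system determines a hypergraph on $T=\{v_0,\ldots,v_{N+1}\}$. For each
lane $j$, list the vertices in order, leaving out those $v_i$ with $j\in O_i$.
Cut the list at every $v_i$ with $j\in B_i$, so that $v_i$ ends one part and
starts the next. The parts are called the \emph{pieces} of $j$, and the pieces
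of all lanes are the hyperedges. The size of a piece is two more than the
number of columns between its ends that load its lane.

For $0\leq i\leq N$, each lane has exactly one piece spanning \emph{gap} $i$,
by which we mean the space between $v_i$ and $v_{i+1}$. So a real vector $y$
indexed by the pieces determines a \emph{state} $y^i\in\RR^J$ at every gap,
and $y^{i-1}$ and $y^i$ agree outside $B_i$.

\begin{Definition}
A lane system is \emph{rigid} if $y=0$ is the only solution of
\begin{align}
y^i(J)&=0 && (0\leq i\leq N)\, ,\label{eq:gap}\\
y^{i-1}(B_i)&=y^{i-1}(O_i) && (1\leq i\leq N)\, .\label{eq:column}
\end{align}
\end{Definition}

\begin{Remark}\label{rmk:states}
Equations \eqref{eq:gap} imply that $y^{i-1}(B_i)=y^i(B_i)$. In their
presence, \eqref{eq:column} is therefore equivalent to $y^i(B_i)=y^i(O_i)$.
Moreover, a column with $|B_i|=1$ does not change the state, and a column with
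$B_i=\{a,b\}$ changes it by a multiple of $\mathbf e_a-\mathbf e_b$, where
the $\mathbf e_j$ are the unit vectors of $\RR^J$.
\end{Remark}

To lower the rank we \emph{subdivide} pieces. Given a piece, choose some of
the gaps that it spans, insert a new vertex in each chosen gap, and cut the
piece at the new vertices in the same way as above. Each new vertex then lies
in exactly two hyperedges. The new vertices are not terminals.

\begin{Proposition}\label{prop:lanes}
Let $H$ be the hypergraph of a rigid lane system of width $k$, or a hypergraph
obtained from it by subdividing pieces. Then the constant vector $1/k$ is an
extreme point of $P(H,f_T)$.
\end{Proposition}

\begin{proof}
Let $S$ separate two terminals. If it separates $v_0$ from $v_{N+1}$, then
every lane has a hyperedge crossing $S$. Otherwise it separates some $v_i$
from both $v_0$ and $v_{N+1}$. A lane loaded by column $i$ then has a
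hyperedge crossing $S$. A lane broken by column $i$ has two, one between $v_0$
and $v_i$, and one between $v_i$ and $v_{N+1}$. Hence
$|\delta(S)|\geq k-|O_i|+|B_i|=k$. This shows that $x=1/k$ belongs to
$P(H,f_T)$.

Suppose that $x+y$ and $x-y$ both belong to $P(H,f_T)$. Then $y(\delta(S))=0$
for every tight $S$. Fix a gap, and let $S$ consist of all vertices to its
left together with any subset of the new vertices in that gap. Exactly one
hyperedge of each lane crosses $S$, so $S$ is tight. Comparing two such sets
that differ in one new vertex, we see that $y$ takes the same value on the two
hyperedges at that vertex. Thus $y$ can be viewed as a vector indexed by the
pieces, and it satisfies \eqref{eq:gap}.

For $1\leq i\leq N$ the vertex $v_i$ lies in exactly $k$ hyperedges, so
$\{v_i\}$ is tight. This gives
\[
0=y^{i-1}(B_i)+y^i(J\setminus O_i)=y^{i-1}(B_i)-y^{i-1}(O_i)\, ,
\]
which is \eqref{eq:column}. By rigidity, $y=0$.
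\end{proof}

\begin{Remark}
Take as cost vector the sum of the $\chi_S$ over all tight sets $S$. These
costs are positive integers, and the proof shows that $1/k$ is the unique
optimal solution. So the extreme points of Proposition~\ref{prop:lanes} can
occur in the first iteration of a rounding algorithm, with no other optimal
solution available.
\end{Remark}

\section{Extreme points with small coordinates}\label{sec:small}

We start with an example that already answers the Question.

\begin{Example}\label{ex:six}
Take four lanes and the columns
\[
(\{1\},\{2\}),\quad(\{3\},\{4\}),\quad(\{1,2\},\{3,4\}),\quad
(\{4\},\{1\})\, .
\]
Writing $i$ for $v_i$, the pieces of the four lanes are
\[
01,\ 123,\ 35;\qquad 023,\ 345;\qquad 012,\ 245;\qquad 014,\ 45\, .
\]
For a solution of \eqref{eq:gap} and \eqref{eq:column}, the first three
columns force all entries of $y^0=y^1=y^2$ to be equal, and hence zero. Then
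$y^3=y^4=(w,-w,0,0)$, and the last column gives $w=0$. So the constant vector
$1/4$ is an extreme point of $P(H,f_V)$ for a hypergraph of rank three on six
vertices.
\end{Example}

\begin{Theorem}\label{thm:examples}
Let $k\geq 2$ and $d\geq 3$. There is a hypergraph $H$ of rank at most $d$,
with at most
\[
k+1+\frac{(k-1)(k-2)}{d-2}
\]
vertices, and a set $T$ of $k+1$ terminals, such that the constant vector
$x=1/k$ is an extreme point of $P(H,f_T)$ and $\sigma(x)=(k-1)(k-2)$.
\end{Theorem}

\begin{proof}
Let $J=\{1,\ldots,k\}$ and $N=k-1$, and put $B_i=\{i\}$ and $O_i=\{i+1\}$. By
Remark~\ref{rmk:states}, a solution of \eqref{eq:gap} has the same state at
every gap. Equations \eqref{eq:column} say that consecutive entries of this
state are equal. The entries sum to zero, so the system is rigid.

Each of the $k-1$ columns loads $k-2$ lanes. Hence the sum of $|e|-2$ over
all pieces is $(k-1)(k-2)$, and subdivision does not change this sum. In a
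piece with $h$ vertices other than its two ends, insert a new vertex after
every $(d-2)$-th of these $h$ vertices, except after the last one. This uses
at most $h/(d-2)$ new vertices and gives hyperedges of size at most $d$. The
result follows from Proposition~\ref{prop:lanes}.
\end{proof}

For $d=3$ the excess is the number of triples, and we obtain Theorem A.

\section{Excess and large coordinates}\label{sec:excess}

\subsection{Homes and sources}\label{sec:setup}
Fix an integer $k\geq 3$, a skew-supermodular function $f$, and a nonzero
extreme point $x$ of $P(H,f)$ with $x_e<1/(k-1)$ for all $e$. Deleting the
hyperedges with $x_e=0$ leaves an extreme point with the same excess, so we
assume that $x$ is positive. Let $m=|E|$, and let $\cL$ be as in
Lemma~\ref{lem:laminar}, so that $|\cL|=m$.

We view $\cN=\cL\cup\{V\}$ as a rooted tree, in which the \emph{children} of
$S$ are the maximal members properly contained in $S$. The root $V$ has
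exactly one child. Put $g(S)=x(\delta(S))$. This is a positive integer for
$S\in\cL$, and $g(V)=0$. The bound on $x$ will be used in the following form:
\begin{equation}\label{eq:many}
\text{if $\emptyset\neq F\subseteq E$ and $x(F)\in\ZZ$, then }
|F|\geq(k-1)\,x(F)+1\geq k\, .
\end{equation}

\begin{Definition}
The \emph{home} of a hyperedge is the smallest member of $\cN$ containing it.
Let $c(S)$ be the number of hyperedges with home $S$. A set $S\in\cL$ is a
\emph{source} if it has no child, or if it has exactly one child and $c(S)=0$.
\end{Definition}

If $R$ is a child of $S$, then every hyperedge in
$\delta(R)\setminus\delta(S)$ has home $S$. In particular $c(V)>0$. Let $z$ be
the number of $S\in\cN$ with $c(S)=0$, let $q$ be the number of sources, and
let $b$ be the number of members with at least two children. In a rooted tree
there are fewer nodes with at least two children than leaves. Therefore
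\begin{equation}\label{eq:tree}
b\leq q-1\, ,\qquad z\leq q+b\leq 2q-1\, .
\end{equation}

\begin{Lemma}\label{lem:chain}
For every $S\in\cL$ we have $z\geq(k-2)\,g(S)+2$.
\end{Lemma}

\begin{proof}
The numbers $c(U)$ sum to $m$, and $|\cN|=m+1$. Hence
\begin{equation}\label{eq:homes}
\sum_{U\in\cN}\max\{c(U)-1,0\}=z-1\, .
\end{equation}
For $U\in\cN$ consider the integer
\[
\phi(U)=|\delta(U)|-g(U)=\sum_{e\in\delta(U)}(1-x_e)\, .
\]
If $R$ is a child of $U$, then
\[
\phi(R)-\phi(U)\leq\sum_{e\in\delta(R)\setminus\delta(U)}(1-x_e)\, .
\]
The sum has at most $c(U)$ terms, each smaller than $1$. Since the left-hand
side is an integer, it is at most $\max\{c(U)-1,0\}$. Add these inequalities
along the path from $S$ to $V$. As $\phi(V)=0$, equation \eqref{eq:homes}
gives $\phi(S)\leq z-1$. On the other hand, $\phi(S)\geq(k-2)\,g(S)+1$ by
\eqref{eq:many}.
\end{proof}

\begin{Proposition}\label{prop:sources}
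There are at least $k$ sources.
\end{Proposition}

\begin{proof}
If every $S$ with $c(S)=0$ is childless, then $q\geq z\geq k$ by
Lemma~\ref{lem:chain}. Otherwise some $S\in\cL$ with $c(S)=0$ has a child $R$.
Then $\delta(R)\subseteq\delta(S)$, and the inclusion is strict because
$\chi_R\neq\chi_S$. So $g(S)>g(R)\geq 1$, that is, $g(S)\geq 2$. Now
Lemma~\ref{lem:chain} and \eqref{eq:tree} give $2q-1\geq z\geq 2k-2$, and
hence $q\geq k$.
\end{proof}

\begin{Lemma}\label{lem:incidences}
We have $2m+\sigma(x)\geq k(q+1)+2(m-q-b)$.
\end{Lemma}

\begin{proof}
For $S\in\cN$, let $S^\circ$ be the set of vertices of $S$ that lie in no
child of $S$, and let $\iota(S)=\sum_e|e\cap S^\circ|$. The sets $S^\circ$ are
disjoint and cover $V$, so the numbers $\iota(S)$ sum to $2m+\sigma(x)$.

If $S$ has no child, then $\iota(S)\geq|\delta(S)|\geq k$ by \eqref{eq:many}.
Suppose that $S$ has exactly one child $R$. Every hyperedge in
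$\delta(S)\setminus\delta(R)$ or in $\delta(R)\setminus\delta(S)$ meets
$S^\circ$, and these two sets are not both empty. If both are nonempty, then
$\iota(S)\geq 2$. If just one is nonempty, then its $x$-value is the integer
$|g(S)-g(R)|$, and $\iota(S)\geq k$ by \eqref{eq:many}. The latter case occurs
whenever $S$ is a source or $S=V$.

Thus $V$ and the $q$ sources contribute at least $k$ each. The remaining
$m-q-b$ members of $\cL$ with one child contribute at least $2$ each.
\end{proof}

\subsection{The sharp bound on the excess}

\begin{Theorem}\label{thm:excess}
Let $f$ be skew-supermodular, let $k\geq 2$ be an integer, and let $x$ be a
nonzero extreme point of $P(H,f)$ with $x_e<1/(k-1)$ for all $e$. Then
$\sigma(x)\geq(k-1)(k-2)$.
\end{Theorem}

\begin{proof}
For $k=2$ there is nothing to prove, so we use the notation of
\S\ref{sec:setup}. If $k\geq 4$, then Lemma~\ref{lem:incidences},
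\eqref{eq:tree} and Proposition~\ref{prop:sources} give
\[
\begin{aligned}
\sigma(x)&\geq k+(k-2)q-2b\\
&\geq k+2+(k-4)q\\
&\geq k+2+(k-4)k=(k-1)(k-2)\, .
\end{aligned}
\]

Let $k=3$, and suppose that $\sigma(x)\leq 1$. Then $E$ consists of ordinary
edges and at most one triple, and $0<x_e<1/2$ for all $e$. Following
\cite{NRS}, we attach to each $S\in\cN$ the integer
\[
\tau(S)=c(S)+g(S)-\sum_{R\text{ child of }S}g(R)\, .
\]
These integers sum to $m$. Given $S$ and $e$, let $\nu$ be the number of
children of $S$ that $e$ crosses. The contribution of $e$ to $\tau(S)$ is
$1-\nu x_e$ if $S$ is the home of $e$, it is $(1-\nu)x_e$ if $e\in\delta(S)$,
and it is $0$ otherwise.

Call $S$ \emph{exceptional} if the triple exists and either meets three
children of $S$, or meets two children of $S$ and the complement of $S$. By
laminarity, at most one set is exceptional. For such a set the triple
contributes more than $-1/2$ and all other contributions are nonnegative, so
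$\tau(S)\geq 0$.

If $S\in\cL$ is not exceptional, then all contributions are nonnegative. By
linear independence, $\chi_S$ is not the sum of the vectors of its children.
So some hyperedge either crosses $S$ and has $\nu=0$, or has home $S$ and
$\nu\in\{1,2\}$. Its contribution is positive, and hence $\tau(S)\geq 1$.

Finally, if $R$ is the child of $V$, then
$\tau(V)\geq|\delta(R)|-g(R)\geq 2$ by \eqref{eq:many}. The sum of all
$\tau(S)$ is therefore at least $(m-1)+2$, a contradiction.
\end{proof}

By Theorem~\ref{thm:examples}, the bound is attained for every $k$.

\subsection{Dependence on the number of vertices}

\begin{Theorem}\label{thm:order}
For $n\geq 2$ and $d\geq 3$ we have
\[
\sqrt{(d-2)n}-d\leq\frac{1}{\mu(n,d)}\leq\sqrt{(d-2)n}+d\, .
\]
\end{Theorem}

\begin{proof}
For the upper bound, let $x$ be a nonzero extreme point for a hypergraph of
rank at most $d$ on at most $n$ vertices, and put
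$k=\lceil 1/\max_e x_e\rceil$. It suffices to show that
$k\leq\sqrt{(d-2)n}+d$, so we may assume $k>d$. We have $x_e<1/(k-1)$ for all
$e$, and \S\ref{sec:setup} applies.

The sets $S^\circ$ from the proof of Lemma~\ref{lem:incidences} are disjoint,
and $S^\circ\neq\emptyset$ when $S$ has at most one child. So $n\geq m-b$. The
same lemma gives $kq\leq 2m+\sigma(x)\leq dm$. As $b<q$, we get
$n\geq m(k-d)/k$. By Theorem~\ref{thm:excess},
\[
(d-2)n\geq\sigma(x)\,\frac{k-d}{k}\geq\frac{(k-1)(k-2)}{k}\,(k-d)
\geq(k-d)^2\, ,
\]
where the last step uses $(k-1)(k-2)/k>k-3\geq k-d$.

For the lower bound, put $k=\lceil\sqrt{(d-2)n}-d\rceil$. Since
$\mu(n,d)\leq 1$, we may assume $k\geq 2$. We have
\[
(d-2)(k+1)+k^2\leq(k+d-1)^2\leq(d-2)n\, .
\]
So the hypergraph of Theorem~\ref{thm:examples} has at most $n$ vertices, and
$\mu(n,d)\leq 1/k$.
\end{proof}

\section{Instances in which every vertex is a terminal}\label{sec:spanning}

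We now construct rigid lane systems whose pieces are small without any
subdivision. Most columns will have to break two lanes. Such a column imposes
one equation but also creates one new degree of freedom, so rigidity takes
more care.

\subsection{Rank at least four}

\begin{Proposition}\label{prop:four}
For $d\geq 4$ there is a rigid lane system of width $2d-1$ whose pieces have
size at most $d$.
\end{Proposition}

\begin{proof}
Let $k=2d-1\geq 7$ and $J=\ZZ/k\ZZ$. Partition $\ZZ$ into blocks of one or two
consecutive integers, called \emph{singles} and \emph{doubles}, so that there
are exactly $k+1$ singles, with $k$ doubles between any two successive ones.
Let $\{1\}$ be the first single and $\{M\}$ the last. The other $k-1$ singles
are called \emph{inner}.

We attach a column to each block. It breaks the lanes given by the elements of
the block modulo $k$, and it omits the following lanes.
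\begin{itemize}
\item A double $I$ omits $\max I^-$ and $\min I^+$, where $I^-$ and $I^+$ are
the nearest doubles before and after $I$.
\item The single $\{1\}$ omits $2$, and the single $\{M\}$ omits $M-1$.
\item Each inner single omits one lane other than its own, to be chosen below.
\end{itemize}
The set $I^-\cup I\cup I^+$ lies within seven consecutive integers, so its six
elements are distinct modulo $k$. In particular the columns are well defined.
Our lane system consists of the columns of the blocks inside $\{1,\ldots,M\}$,
in their natural order.

\medskip
\noindent{\bf Claim 1.} Every piece has size at most $d$.

\smallskip
\noindent{\em Proof of Claim 1.}
It is enough to show that, for each $a\in\ZZ$, at most $d-2$ of the blocks
inside $\{a+1,\ldots,a+k-1\}$ load lane $a$. This interval has $2d-2$ elements
and contains at most one single, so it contains at most $d-1$ blocks.

If $a$ is the larger element of a double, then the next double lies in the
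interval and omits lane $a$. If $a+k$ is the smaller element of a double, then
the previous double lies in the interval and omits lane $a$. In both cases we
are done. As $k$ is odd, if $\{a\}$ is a single then $a+k$ is the smaller
element of a double, and if $\{a+k\}$ is a single then $a$ is the larger
element of a double. The only remaining case is that $\{a,a+1\}$ and
$\{a+k-1,a+k\}$ are doubles, and then the interval contains at most $d-2$
blocks. This proves the claim.

\medskip
Let $Z$ be the space of vectors $y$ that satisfy \eqref{eq:gap} at all gaps
and \eqref{eq:column} at all columns other than the inner singles. It does not
depend on the choices still to be made.

\medskip
\noindent{\bf Claim 2.} If $y\in Z$ has state zero at some gap, then $y=0$.

\smallskip
\noindent{\em Proof of Claim 2.}
We use Remark~\ref{rmk:states}. Singles do not change the state. Let $y^-$ and
$y^+$ be the states before and after a double $I=\{a,a+1\}$, so that
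$y^+-y^-=w(\mathbf e_a-\mathbf e_{a+1})$ for some $w$. We must show that $w=0$
if either state is zero.

Suppose that $y^-=0$. Consider the column of $I^+$ or, if $I$ is the last
double of the system, the column of $\{M\}$. It omits lane $a+1$ and loads
lane $a$. Its equation holds for the state $y^+$, and reads $0=-w$.

Suppose that $y^+=0$. Consider the column of $I^-$ or, if $I$ is the first
double of the system, the column of $\{1\}$. It omits lane $a$ and loads lane
$a+1$. Its equation holds for the state $y^-$, and again reads $0=-w$. This
proves the claim.

\medskip
By Claim 2 and \eqref{eq:gap}, we have $\dim Z\leq k-1$. We now treat the
$k-1$ inner singles in turn. Suppose that the current one breaks lane $p$, and
that some nonzero $y\in Z$ satisfies the equations of those already treated.
By Claim 2, the state of $y$ at the current single is nonzero. Its entries sum
to zero, so some lane $p'$ has a value different from that of $p$. Let this
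single omit $p'$. Its equation excludes $y$, and so lowers the dimension of
the solution space. If there is no such $y$, choose $p'\neq p$ arbitrarily.
After $k-1$ steps only the zero solution remains.
\end{proof}

\subsection{Rank three}

\begin{Proposition}\label{prop:three}
There is a rigid lane system of width $5$ whose pieces have size at most $3$.
\end{Proposition}

\begin{proof}
Take $J=\{1,\ldots,5\}$ and the eleven columns in the table below. Reading
down the table, one checks that every lane is broken between any two columns
that load it. So all pieces have size at most $3$.

Let $y$ satisfy \eqref{eq:gap} and \eqref{eq:column}. Column $1$ does not
change the state. The equations of columns $1$ and $2$, together with
\eqref{eq:gap}, give
\[
y^0=y^1=(2\alpha,\ 2\alpha,\ -3\alpha,\ \beta,\ -\alpha-\beta)
\]
for some $\alpha,\beta\in\RR$. Each column $i$ that breaks two lanes
introduces one further parameter $w_i$. The table records the consequence of
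\eqref{eq:column} at each later column, and the resulting state.
{\small
\[
\begin{array}{r|c|c|c|l|l}
i&B_i&O_i&\text{loads}&\text{consequence}&y^i\\ \hline
1&1&2&3,4,5&&(2\alpha,\ 2\alpha,\ -3\alpha,\ \beta,\ -\alpha-\beta)\\
2&1,3&4,5&2&&(w_2,\ 2\alpha,\ -\alpha-w_2,\ \beta,\ -\alpha-\beta)\\
3&2,4&3,5&1&w_2=-4\alpha-2\beta
&(w_2,\ w_3,\ 3\alpha+2\beta,\ 2\alpha+\beta-w_3,\ -\alpha-\beta)\\
4&5&1&2,3,4&\beta=-3\alpha
&(2\alpha,\ w_3,\ -3\alpha,\ -\alpha-w_3,\ 2\alpha)\\
5&1,2&3,4&5&w_3=-3\alpha
&(w_5,\ -\alpha-w_5,\ -3\alpha,\ 2\alpha,\ 2\alpha)\\
6&4,5&2,3&1&w_5=-8\alpha
&(-8\alpha,\ 7\alpha,\ -3\alpha,\ w_6,\ 4\alpha-w_6)\\
7&3&1&2,4,5&\alpha=0&(0,\ 0,\ 0,\ w_6,\ -w_6)\\
8&1,4&2,5&3&w_6=0&(w_8,\ 0,\ 0,\ -w_8,\ 0)\\
9&2,3&4,5&1&w_8=0&(0,\ w_9,\ -w_9,\ 0,\ 0)\\
10&1,5&3,4&2&w_9=0&(w_{10},\ 0,\ 0,\ 0,\ -w_{10})\\
11&2&1&3,4,5&w_{10}=0&(0,\ 0,\ 0,\ 0,\ 0)
\end{array}
\]
}%
All parameters vanish, so $y=0$.
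\end{proof}

\subsection{The optimal constant}

\begin{Theorem}\label{thm:spanning}
Let $d\geq 3$.
\begin{itemize}
\item[(a)] Let $H$ have rank at most $d$, and let $f$ be skew-supermodular
with $f(\{v\})\geq 1$ for all $v\in V$. Then every extreme point of $P(H,f)$
has a coordinate at least $1/(2d-1)$.
\item[(b)] There is a hypergraph $H=(V,E)$ of rank at most $d$ such that the
constant vector $1/(2d-1)$ is an extreme point of $P(H,f_V)$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Let $x$ be an extreme point and $n=|V|$. We may assume that $0<x_e<1$ for
all $e$. The family $\cL$ of Lemma~\ref{lem:laminar} is a laminar family of
nonempty subsets of a set with at most $n-1$ elements, so $|E|=|\cL|\leq 2n-3$.
The sum of the degrees is therefore smaller than $2dn$, and some vertex $v$
lies in at most $2d-1$ hyperedges. Their values add up to at least
$f(\{v\})\geq 1$.

(b) Apply Proposition~\ref{prop:lanes}, without subdivision, to the lane
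system of Proposition~\ref{prop:four} or Proposition~\ref{prop:three}.
\end{proof}

\begin{Remark}
For graphs, the degree count in part (a) gives $1/3$, and Jain's theorem
improves this to $1/2$. Part (b) shows that rank two is the only rank in which
the degree count can be improved.
\end{Remark}

\end{document}
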